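\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\title[A short proof of sharp stability]{A short proof of sharp stability\\
near sums of fractional ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Chen, Fan and Liao recently found the optimal modulus by which the
$H^{-s}$ norm of $(-\Delta)^su+u-|u|^\alpha u$ controls the $H^s$
distance from $u$ to the sums of well separated ground states.
We give a short proof of their theorem in its full range.
The nonlinearity is written as a potential, and this potential is
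truncated at height $1/2$. A Neumann series then splits the remainder
into a part that is small in $L^\infty$ and a part that is small in
$H^s$. After this splitting, one test against the translation modes
bounds the separation of the centers. The stability proof uses no
weighted space and no nonlinear correction, and it treats all exponents
and dimensions at once. The same estimate shows that the modulus is
optimal.
\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge1$ and $0<s<1$, and let $\alpha$ be subcritical, that is,
\begin{equation}\label{eq:range}
  \alpha>0,\qquad (n-2s)\alpha<4s.
\end{equation}
Put $N:=n+2s$, $L:=(-\Delta)^s+1$ and $g(t):=|t|^\alpha t$.
This paper is about real-valued approximate solutions of
\begin{equation}\label{eq:problem}
  Lu=g(u)\quad\text{in }\R^n.
\end{equation}
Let $Q$ be the positive radial ground state of \eqref{eq:problem}.
By work of Frank and Lenzmann \cite{FL13} and of Frank, Lenzmann and
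Silvestre \cite{FLS16}, it is unique and nondegenerate, and it decays
like $|x|^{-N}$.

We give $H^s$ the inner product
$\langle v,w\rangle_{H^s}:=\langle Lv,w\rangle$, so that $L$ is an
isometry from $H^s$ onto its dual $H^{-s}$. The residual of $u\in H^s$
and its size are
\[
  \E(u):=Lu-g(u),\qquad \Gamma(u):=\|\E(u)\|_{H^{-s}}.
\]
Fix $m\ge2$. To a configuration $z_1,\ldots,z_m\in\R^n$ we attach
\begin{equation}\label{eq:configuration}
  Q_i:=Q(\cdot-z_i),\qquad \sigma:=\sum_{i=1}^mQ_i,\qquad
  R:=\min_{i\ne j}|z_i-z_j|,
\end{equation}
and we let $d_m(u)$ be the infimum of $\|u-\sigma\|_{H^s}$ over all
configurations. Finally, set $\alpha_*:=n/(2N)$, $\Phi(0):=0$, and, for
$0<t\le1$,
\[
  \Phi(t):=
  \begin{cases}
    t^{\frac N{N+1}},&\alpha>\alpha_*,\\[1mm]
    t^{\frac N{N+1}}(1+|\log t|)^{1/2},&\alpha=\alpha_*,\\[1mm]
    t^{\frac{(1+\alpha)N-n/2}{N+1}},&\alpha<\alpha_*.
  \end{cases}
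\]
The next two theorems are due to Chen, Fan and Liao
\cite[Theorems 1.1 and 1.2]{CFL26}. Our contribution is a simpler proof.

\begin{theorem}[Quantitative stability]\label{thm:stability}
Under \eqref{eq:range}, one can find $\varepsilon_0>0$, $R_0>1$ and
$C>0$, determined by $n,s,\alpha,m$, for which the following holds.
Suppose that $u\in H^s(\R^n)$ and
\[
  \Bigl\|u-\sum_{i=1}^mQ(\cdot-\tilde z_i)\Bigr\|_{H^s}\le\varepsilon_0,
  \qquad \min_{i\ne j}|\tilde z_i-\tilde z_j|\ge2R_0.
\]
Then $\Gamma(u)\le1$, and some configuration with $R\ge R_0$ satisfies
\begin{equation}\label{eq:orthogonality}
  \langle u-\sigma,\partial_kQ_i\rangle_{H^s}=0
  \qquad(1\le i\le m,\ 1\le k\le n)
\end{equation}
together with
\[
  d_m(u)\le\|u-\sigma\|_{H^s}\le C\Phi(\Gamma(u)),\qquad
  R^{-N-1}\le C\Gamma(u).
\]
\end{theorem}

\begin{theorem}[Optimality]\label{thm:sharp}
Under \eqref{eq:range}, every configuration with $R$ large admits a
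nonnegative $u\in H^s(\R^n)$ such that
\[
  \Gamma(u)\lesssim R^{-N-1},\qquad
  d_m(u)\simeq\|u-\sigma\|_{H^s}\simeq\Phi(R^{-N-1}).
\]
Hence $\Gamma(u)$ and $\|u-\sigma\|_{H^s}$ tend to zero as
$R\to\infty$, while $d_m(u)\gtrsim\Phi(\Gamma(u))$.
\end{theorem}

\subsection{Related results}
The model for estimates of this kind is the critical Sobolev equation.
There, Struwe's theorem \cite{Struwe} was made quantitative by Ciraolo,
Figalli and Maggi \cite{CFM} for one bubble, and by Figalli and Glaudo
\cite{FG} and Deng, Sun and Wei \cite{DSW} for several. The analogue of
Theorem~\ref{thm:stability} for $s=1$, where $Q$ decays exponentially,
was proved in \cite{CFL24}.

The closest work is \cite{CFL26}, which contains the only earlier proof
of Theorem~\ref{thm:stability} known to us. It corrects $\sigma$ by
solving a projected nonlinear equation. For $\alpha<\alpha_*$ it also
develops a linear theory in a weighted $L^\infty$ space, in the spirit of
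D\'avila, del Pino and Wei \cite{DPW}, and repeats the fixed point
argument there. It computes the translation projections first for
$\sigma$ and then for the corrected function, in cases that depend on
$\alpha$ and $n$. Lemma~\ref{lem:split} and
Proposition~\ref{prop:force} below replace all of this, namely Lemmas
3.2--3.5 of \cite{CFL26} and the expansion in its Lemma 2.6.

We keep the general plan of \cite{CFL24,CFL26}: impose
\eqref{eq:orthogonality}, test against the translation modes, and obtain
examples by solving the equation modulo those modes. Three further ideas
come from \cite{CFL26}. They are the passage to dimension $n+2$ in
Lemma~\ref{lem:gradient}, the use of $|\nabla f|\lesssim f$ in
Lemma~\ref{lem:f}, and the summation over a half-space in
Lemma~\ref{lem:forces}. The compactness argument of
Lemma~\ref{lem:linear} is standard; compare \cite[Lemma 3.1]{CFL26}.
Cutting a potential into a small part and a remainder goes back at least
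to Brezis and Kato \cite{BK}, and using one contraction in two spaces is
the regularity lifting device of \cite{CL}. Interaction integrals are
often divided according to the nearest center; see, for example,
\cite{Nguyen}. We prove everything that we use, apart from textbook
facts and the results of \cite{FLS16} stated at the start of
Section~\ref{sec2}.

\subsection{Outline of the proof}
Write $u=\sigma+\rho$ and
\begin{equation}\label{eq:f}
  f:=g(\sigma)-\sum_{i=1}^mg(Q_i)=-\E(\sigma).
\end{equation}
The linear theory gives $\|\rho\|_{H^s}\lesssim\Gamma(u)+\|f\|_{L^2}$,
and $\|f\|_{L^2}\simeq\Phi(R^{-N-1})$. So the real task is to show that
$R^{-N-1}\lesssim\Gamma(u)$. The pairings $\langle\E(u),\nabla Q_i\rangle$
have a main term of size $R^{-N-1}$. However, an error of size
$\|f\|_{L^2}^2$ can exceed this term when $s$ and $\alpha$ are small.

The way out is that $\|f\|_{L^\infty}\lesssim R^{-N}$ for every $\alpha$.
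The remainder solves the linear equation $(L-V)\rho=f+\E(u)$, where $V$
is the difference quotient of $g$ between $\sigma$ and $u$. Let $w$ solve
\[
  \bigl(L-\min\{V,\tfrac12\}\bigr)w=f.
\]
Since $L^{-1}$ does not increase the supremum norm,
$\|w\|_{L^\infty}\lesssim R^{-N}$. The truncation changes $V$ only on a
set of bounded measure, and this gives
$\|\rho-w\|_{H^s}\lesssim\Gamma(u)+R^{-N}$. Thus, at each point, $u$
differs from the nearest profile by $O(R^{-N})$ plus a function whose
squared $H^s$ norm is negligible. We then expand $g(u)$ around the single
profile $Q_i$ rather than around $\sigma$. The main term appears at the
other centers, with no cancellation left to exploit.

The facts about $Q$ and $f$ are collected in Section~\ref{sec2}.
Theorem~\ref{thm:stability} is proved in Section~\ref{sec3}, and
Theorem~\ref{thm:sharp} in Section~\ref{sec4}.

\subsection{Notation}
Constants in $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on
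$n,s,\alpha,m$, and so does the meaning of ``$R$ large''. The symbol
$o(\cdot)$ refers to $R\to\infty$ and is uniform in the configuration
and in $u$. We write $v^\pm=\max\{\pm v,0\}$ and $B_t=B_t(0)$.

Let $q:=2+\alpha$, $q':=q/(1+\alpha)$ and $r:=q/\alpha$. By
\eqref{eq:range}, $H^s\subset L^q$ and $L^{q'}\subset H^{-s}$.
H\"older's inequality therefore gives
\begin{equation}\label{eq:holder}
  \|Vv\|_{H^{-s}}\lesssim\|V\|_{L^r}\|v\|_{H^s}.
\end{equation}
For $u_0,u_1\in H^s$ we set
\[
  V[u_0,u_1]:=\int_0^1g'\bigl((1-t)u_0+tu_1\bigr)\,dt\ge0,
\]
so that $g(u_1)-g(u_0)=V[u_0,u_1](u_1-u_0)$. The map
$v\mapsto g'(v)=(1+\alpha)|v|^\alpha$ from $L^q$ to $L^r$ is bounded and
uniformly continuous on bounded sets. In particular,
$\E:H^s\to H^{-s}$ is Lipschitz on bounded sets. Note that
$\|\sigma\|_{H^s}+\|\sigma\|_{L^\infty}\lesssim1$ for all configurations.

\section{Interaction estimates}\label{sec2}
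We use four results from \cite{FLS16}, namely Proposition 3.1, Theorem 3,
Lemma C.1 and Lemma C.2, in this order.
\begin{enumerate}
\item[(F1)] $Q\in H^{1+2s}\cap C^\infty$ is strictly decreasing in $|x|$,
and $Q(x)\simeq(1+|x|)^{-N}$.
\item[(F2)] The kernel of $L-g'(Q)$ in $L^2$ is spanned by
$\partial_1Q,\ldots,\partial_nQ$.
\item[(F3)] $L^{-1}$ is convolution with a positive function of integral
one.
\item[(F4)] Let $\nu\ge1$, and let $P\in L^\infty(\R^\nu)$ tend to zero
at infinity. If $\phi\in L^2(\R^\nu)$ solves
$(-\Delta)^s\phi+\phi=P\phi$, then $(1+|x|)^{\nu+2s}\phi(x)$ is bounded
and tends to $c_{\nu,s}\int P\phi$ as $|x|\to\infty$, where
$c_{\nu,s}>0$.
\end{enumerate}

\begin{lemma}\label{lem:gradient}
We have $|\nabla Q(x)|\lesssim(1+|x|)^{-N-1}$. For some $c_Q>0$,
\[
  \nabla Q(x)=-\bigl(c_Q+o(1)\bigr)\frac{x}{|x|^{N+2}}
  \qquad\text{as }|x|\to\infty.
\]
\end{lemma}
\begin{proof}
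View $Q$ as a function of the radius $t$, and view
$\phi(t):=-Q'(t)/t\ge0$ as a radial function on
$\R^{n+2}=\R^n\times\R^2$. It lies in $L^2(\R^{n+2})$ because
$\nabla Q\in L^2(\R^n)$. Polar coordinates in $\R^2$ give
\[
  \int_{\R^2}\phi(x,y)\,dy=2\pi\int_{|x|}^\infty t\phi(t)\,dt=2\pi Q(x),
\]
and in the same way $\int_{\R^2}(g'(Q)\phi)(x,y)\,dy=2\pi g(Q(x))$.
Hence $\phi$ and $g'(Q)\phi$ are integrable on $\R^{n+2}$, and their
Fourier transforms at $(\xi,0)$ are $2\pi\widehat Q(\xi)$ and
$2\pi\widehat{g(Q)}(\xi)$. The equation $LQ=g(Q)$ now says that
\[
  (1+|\zeta|^{2s})\widehat\phi(\zeta)=\widehat{g'(Q)\phi}(\zeta)
\]
for $\zeta=(\xi,0)$. Both sides are radial, so this holds for all
$\zeta$. Apply (F4) with $\nu=n+2$ and $P=g'(Q)$, noting that
$\int P\phi>0$ and $\nabla Q(x)=-x\phi(|x|)$.
\end{proof}

From now on $R\ge2$. Let $\Omega_j$ be the set of points that are closer
to $z_j$ than to every other center. These cells partition $\R^n$ up to a
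null set, and $B_{R/2}(z_j)\subset\Omega_j$. If $x\in\Omega_j$ and
$i\ne j$, then $|x-z_i|\ge\max\{|x-z_j|,R/2\}$. Therefore
\begin{equation}\label{eq:cell}
  Q_i\lesssim\min\{Q_j,R^{-N}\},\qquad |\nabla Q_i|\lesssim R^{-N-1}
  \qquad\text{on }\Omega_j,\quad i\ne j.
\end{equation}
Define $A(R):=R^{-N}\|Q^\alpha\|_{L^2(B_R)}$. By (F1),
$\int_{B_R}Q^{2\alpha}$ is comparable to $1$, $\log R$ or
$R^{n-2\alpha N}$ according as $\alpha>\alpha_*$, $\alpha=\alpha_*$ or
$\alpha<\alpha_*$. Thus
\begin{equation}\label{eq:A}
  R^{-N}\lesssim A(R)\simeq\Phi(R^{-N-1}),\qquad A(R)\to0.
\end{equation}
This computation is the only source of the three regimes.

\begin{lemma}\label{lem:f}
The function $f$ in \eqref{eq:f} satisfies
\[
  \|f\|_{L^\infty}\lesssim R^{-N},\qquad
  \|f\|_{L^2}\lesssim A(R),\qquad
  \|f\|_{H^{-s}}\gtrsim A(R).
\]
\end{lemma}
\begin{proof}
On $\Omega_j$, \eqref{eq:cell} gives
$0\le f\le g(\sigma)-g(Q_j)\lesssim Q_j^\alpha\min\{Q_j,R^{-N}\}$.
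This proves the first bound. It also proves the second, since
\[
  \|f\|_{L^2}^2\lesssim R^{-2N}\int_{B_R}Q^{2\alpha}
     +\int_{\R^n\setminus B_R}Q^{2+2\alpha}
  \lesssim A(R)^2+R^{n-2(1+\alpha)N}\lesssim A(R)^2.
\]

The third bound is needed only in Section~\ref{sec4}. We have
\[
  f=\sum_i(\sigma^\alpha-Q_i^\alpha)Q_i,\qquad
  \nabla f=(1+\alpha)\sum_i(\sigma^\alpha-Q_i^\alpha)\nabla Q_i.
\]
As $|\nabla Q|\lesssim Q$, it follows that $|\nabla f|\lesssim f$. So
$\|f\|_{L^2}^2\le\|f\|_{H^{-s}}\|f\|_{H^s}
\lesssim\|f\|_{H^{-s}}\|f\|_{L^2}$, and it suffices to bound
$\|f\|_{L^2}$ from below. Label the centers so that $|z_1-z_2|=R$. On
$B_{R/2}(z_1)$ we have $R^{-N}\lesssim Q_2\le\sigma/2$, and hence
$f\ge(\sigma^\alpha-Q_2^\alpha)Q_2\gtrsim R^{-N}Q_1^\alpha$. Thus
$\|f\|_{L^2}\gtrsim R^{-N}\|Q^\alpha\|_{L^2(B_{R/2})}\simeq A(R)$.
\end{proof}

\begin{lemma}\label{lem:forces}
The vectors
\[
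  F_i:=\sum_{j\ne i}\frac{z_j-z_i}{|z_j-z_i|^{N+2}}
\]
satisfy $\max_i|F_i|\simeq R^{-N-1}$.
\end{lemma}
\begin{proof}
Only the lower bound needs an argument. Assume $|z_1-z_2|=R$, and put
$e:=(z_2-z_1)/R$ and $I:=\{i:z_i\cdot e\le z_1\cdot e\}$. By
antisymmetry,
\[
  \sum_{i\in I}F_i\cdot e
  =\sum_{i\in I,\ j\notin I}\frac{(z_j-z_i)\cdot e}{|z_j-z_i|^{N+2}}.
\]
All terms on the right are positive, and the one with $(i,j)=(1,2)$
equals $R^{-N-1}$.
\end{proof}

\section{The proof of Theorem~\ref{thm:stability}}\label{sec3}
We remove the approximate kernel of the linearization by adding an
operator of finite rank. Define $\Pi,\cL:H^s\to H^{-s}$ by
\[
  \Pi v:=\sum_{i=1}^m\sum_{k=1}^n
     \langle v,\partial_kQ_i\rangle_{H^s}\,L\partial_kQ_i,
  \qquad \cL:=L-g'(\sigma)+\Pi.
\]
Recall that $L\partial_kQ_i=g'(Q_i)\partial_kQ_i$. Radial symmetry shows
that $\partial_1Q,\ldots,\partial_nQ$ are orthogonal in $H^s$ and have
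equal norms.

\begin{lemma}\label{lem:linear}
There is $\delta\in(0,1)$ such that the following holds for $R$ large.
The operator $\cL$ is invertible, with $\|\cL^{-1}\|\lesssim1$. If
$u_0,u_1$ lie within $H^s$ distance $\delta$ of $\sigma$ and
$V=V[u_0,u_1]$, then, for all $v\in H^s$,
\begin{gather}
  \bigl\|\cL^{-1}\bigl[(V-g'(\sigma))v\bigr]\bigr\|_{H^s}
     \le\tfrac12\|v\|_{H^s},\label{eq:half}\\
  \|v\|_{H^s}\lesssim\|(L-V+\Pi)v\|_{H^{-s}}.\label{eq:apriori}
\end{gather}
\end{lemma}
\begin{proof}
We claim that $\|v\|_{H^s}\lesssim\|\cL v\|_{H^{-s}}$ for $R$ large. If
not, there is a sequence of configurations and functions, whose index we
omit, with $R\to\infty$, $\|v\|_{H^s}=1$ and $\|\cL v\|_{H^{-s}}\to0$.
Along a subsequence, each $v(\cdot+z_i)$ converges to some $v_i$, weakly
in $H^s$ and strongly in $L^2_{\rm loc}$. After this translation,
$\sigma$ tends to $Q$ locally uniformly, and $L\partial_kQ_j$ tends
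weakly to zero for $j\ne i$. Hence
\[
  (L-g'(Q))v_i+\sum_k\langle v_i,\partial_kQ\rangle_{H^s}\,L\partial_kQ=0.
\]
Pairing with $\partial_lQ$ gives
$\langle v_i,\partial_lQ\rangle_{H^s}=0$ for each $l$. So $v_i$ belongs
to the kernel in (F2) and is orthogonal to it, which means that $v_i=0$.
Since $Q$ vanishes at infinity,
$\int g'(\sigma)v^2\lesssim\sum_i\int Q_i^\alpha v^2\to0$. But
$\langle\Pi v,v\rangle\ge0$, so
$\langle\cL v,v\rangle\ge1-\int g'(\sigma)v^2\to1$. This contradiction
proves the claim.

The bounded operator $L^{-1}\cL$ on $H^s$ is self-adjoint and, by the
claim, bounded below. It is therefore invertible. Next,
$\|V-g'(\sigma)\|_{L^r}\to0$ uniformly as $\delta\to0$, so
\eqref{eq:holder} gives \eqref{eq:half} for small $\delta$. Finally,
\eqref{eq:apriori} follows from \eqref{eq:half} because
$L-V+\Pi=\cL-(V-g'(\sigma))$.
\end{proof}

In the next two statements $R$ is large, and
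\begin{equation}\label{eq:setting}
  u=\sigma+\rho,\qquad \|\rho\|_{H^s}\le\delta,\qquad
  \gamma:=\|\E(u)+\Pi\rho\|_{H^{-s}}.
\end{equation}
We will have $\gamma=\Gamma(u)$ in the proof of
Theorem~\ref{thm:stability}, and $\gamma=0$ in the proof of
Theorem~\ref{thm:sharp}.

\begin{lemma}\label{lem:split}
In the setting \eqref{eq:setting}, one can write $\rho=w+\psi$ with
\[
  \|w\|_{L^\infty}\lesssim R^{-N},\qquad
  \|w\|_{H^s}\lesssim A(R),\qquad
  \|\psi\|_{H^s}\lesssim\gamma+R^{-N}.
\]
\end{lemma}
\begin{proof}
Let $V:=V[\sigma,u]$. Then $\|V\|_{L^r}\lesssim1$ and
$(L-V)\rho=f+\E(u)$. Put $W:=\min\{V,\frac12\}$. The map
$v\mapsto L^{-1}(Wv)$ has norm at most $\frac12$ on $L^\infty$, by (F3).
It also has norm at most $\frac12$ on $H^s$, because
$\|Wv\|_{H^{-s}}\le\|Wv\|_{L^2}\le\frac12\|v\|_{H^s}$. Hence the series
\[
  w:=\sum_{k\ge0}(L^{-1}W)^kL^{-1}f
\]
converges in both spaces. Its sum solves $(L-W)w=f$, and
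$\|w\|_{L^\infty}\le2\|f\|_{L^\infty}$ and $\|w\|_{H^s}\le2\|f\|_{L^2}$.
Lemma~\ref{lem:f} gives the two bounds for $w$.

The function $\psi:=\rho-w$ satisfies
\[
  (L-V+\Pi)\psi=\E(u)+\Pi\rho+(V-W)w-\Pi w.
\]
Since $V-W$ vanishes unless $V>\frac12$, we have
$0\le V-W\le(2V)^{r/q'}$; here $r/q'>1$. Thus
$\|V-W\|_{L^{q'}}\lesssim1$, and
$\|(V-W)w\|_{H^{-s}}\lesssim\|w\|_{L^\infty}$. Also
$\|\Pi w\|_{H^{-s}}\lesssim\|w\|_{L^\infty}$, because
$L\partial_kQ\in L^1$. The bound for $\psi$ now follows from
\eqref{eq:apriori}.
\end{proof}

\begin{proposition}\label{prop:force}
Let $\kappa:=c_Q\int g(Q)>0$. In the setting \eqref{eq:setting}, for
each $i$,
\[
  \langle\E(u),\nabla Q_i\rangle=\kappa F_i+O(\gamma^2)+o(R^{-N-1}).
\]
\end{proposition}
\begin{proof}
We have $L\nabla Q_i=g'(Q_i)\nabla Q_i$, and
$\int Q_i^{1+\alpha}\nabla Q_i=0$ by oddness. Therefore
\begin{equation}\label{eq:test}
  \langle\E(u),\nabla Q_i\rangle=-\int T\,\nabla Q_i,\qquad
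  T:=g(u)-g(Q_i)-g'(Q_i)(u-Q_i).
\end{equation}
With $\psi$ from Lemma~\ref{lem:split}, set
\[
  \eta:=R^{-N}+|\psi|,\qquad
  D:=(\sigma+\eta)^\alpha\frac{\eta^2}{Q_i+\eta}.
\]
By that lemma and \eqref{eq:cell}, $|u-Q_j|\lesssim\eta$ on $\Omega_j$
for every $j$. We claim that
\begin{equation}\label{eq:pointwise}
  \begin{aligned}
    |T|&\lesssim D&&\text{on }\Omega_i,\\
    |T-g(Q_j)|&\lesssim D+R^{-\alpha N}Q_j&&\text{on }\Omega_j,\ j\ne i.
  \end{aligned}
\end{equation}
Consider first a point of $\Omega_i$. If $\eta$ is at most a small fixed
multiple of $Q_i$, Taylor's formula gives
$|T|\lesssim Q_i^{\alpha-1}\eta^2\lesssim D$. Otherwise
$Q_i\lesssim\eta$, and each term of $T$ is
$O(\eta^{1+\alpha})=O(D)$. On $\Omega_j$ with $j\ne i$, we have
$Q_i\lesssim R^{-N}\le\eta$, so $D\simeq(\sigma+\eta)^\alpha\eta$ and
\[
  |T-g(Q_j)|\lesssim|g(u)-g(Q_j)|+Q_i^\alpha(Q_i+|u|)
  \lesssim(Q_j+\eta)^\alpha\eta+R^{-\alpha N}Q_j.
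\]
This proves \eqref{eq:pointwise}.

We next integrate the errors against $|\nabla Q_i|$. Where
$|\psi|>R^{-N}$, we use $\eta\le2|\psi|$ and $|\nabla Q_i|\lesssim Q_i$
to get
\[
  D|\nabla Q_i|\lesssim|\psi|^2+|\psi|^{2+\alpha}.
\]
Where $|\psi|\le R^{-N}$, we have $\eta\simeq R^{-N}$. Put
$\theta:=(1+s)/N\in(0,1)$. Then $Q_i+\eta\ge Q_i^\theta\eta^{1-\theta}$,
so (F1) and Lemma~\ref{lem:gradient} give
\[
  D|\nabla Q_i|\lesssim\eta^{1+\theta}Q_i^{-\theta}|\nabla Q_i|
  \lesssim R^{-N-1-s}(1+|x-z_i|)^{-n-s}.
\]
Since $\|\psi\|_{H^s}\le\|\rho\|_{H^s}+\|w\|_{H^s}\lesssim1$, we conclude
that
\[
  \int D|\nabla Q_i|\lesssim\|\psi\|_{H^s}^2+R^{-N-1-s}
  \lesssim\gamma^2+R^{-2N}+R^{-N-1-s}.
\]
The last two terms are $o(R^{-N-1})$, because $N>1$. By
\eqref{eq:cell} and $Q\in L^1$, so is
$R^{-\alpha N}\int_{\Omega_j}Q_j|\nabla Q_i|$ for $j\ne i$. Thus
\eqref{eq:test} becomes
\[
  \langle\E(u),\nabla Q_i\rangle
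  =-\sum_{j\ne i}\int_{\Omega_j}g(Q_j)\nabla Q_i
   +O(\gamma^2)+o(R^{-N-1}).
\]

Finally, for $j\ne i$, consider the function
\[
  x\longmapsto R^{N+1}\Bigl(
    \mathbf 1_{\Omega_j}(z_j+x)\,\nabla Q(z_j-z_i+x)
    +c_Q\frac{z_j-z_i}{|z_j-z_i|^{N+2}}\Bigr).
\]
It is uniformly bounded, by \eqref{eq:cell}. It tends to zero pointwise
along any sequence of configurations with $R\to\infty$, by
Lemma~\ref{lem:gradient}. Integrating it against $g(Q)\in L^1$ and using
dominated convergence, we find
\[
  -\int_{\Omega_j}g(Q_j)\nabla Q_i
  =\kappa\frac{z_j-z_i}{|z_j-z_i|^{N+2}}+o(R^{-N-1}).
\]
Summing over $j\ne i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Minimize $\|u-\sigma\|_{H^s}$ over the compact set of configurations with
$|z_i-\tilde z_i|\le1$ for all $i$. At a minimizer, $\rho:=u-\sigma$
satisfies $\|\rho\|_{H^s}\le\varepsilon_0$, and $R\ge2R_0-2\ge R_0$ if
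$R_0\ge2$. If $|z_i-\tilde z_i|=1$ for some $i$, then, with $e$ a unit
vector,
\[
  2\varepsilon_0
  \ge\Bigl\|\sigma-\sum_jQ(\cdot-\tilde z_j)\Bigr\|_{L^2(B_1(\tilde z_i))}
  \ge\|Q(\cdot-e)-Q\|_{L^2(B_1)}-O(R_0^{-N}).
\]
This is impossible for small $\varepsilon_0$ and large $R_0$. So the
minimum is interior. As $Q\in H^{1+s}$, we may differentiate
$\|u-\sigma\|_{H^s}^2$ in the centers, which gives
\eqref{eq:orthogonality}. Moreover,
$\Gamma(u)\lesssim\|f\|_{L^2}+\|\rho\|_{H^s}\lesssim A(R)+\varepsilon_0$.
We may therefore fix $\varepsilon_0\le\delta$ and $R_0$ so that
$\Gamma(u)\le1$ and the results above apply.

By \eqref{eq:orthogonality}, $\Pi\rho=0$ and $\gamma=\Gamma(u)$.
Lemma~\ref{lem:forces} and Proposition~\ref{prop:force} give
\[
  R^{-N-1}\lesssim\max_i|F_i|
  \lesssim\Gamma(u)+\Gamma(u)^2+o(R^{-N-1}).
\]
Hence $R^{-N-1}\lesssim\Gamma(u)$ if $R_0$ is large enough. The formula
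for $\Phi$ shows that $t\le\Phi(t)$, and that $t\lesssim t'$ implies
$\Phi(t)\lesssim\Phi(t')$, for $t,t'\in[0,1]$. Lemma~\ref{lem:split} and
\eqref{eq:A} now yield
\[
  \|\rho\|_{H^s}\lesssim\Gamma(u)+\Phi(R^{-N-1})\lesssim\Phi(\Gamma(u)).
  \qedhere
\]
\end{proof}

\section{The proof of Theorem~\ref{thm:sharp}}\label{sec4}
Fix any configuration with $R$ large. We first produce a function with
small residual, and then bound its distance to all sums from below.

\begin{proposition}\label{prop:example}
There is a nonnegative $u\in H^s$ with $\|u-\sigma\|_{H^s}\lesssim A(R)$
and $\Gamma(u)\lesssim R^{-N-1}$.
\end{proposition}
\begin{proof}
On the ball $\|\rho\|_{H^s}\le\delta$, let
$S(\rho):=\rho-\cL^{-1}\bigl(\E(\sigma+\rho)+\Pi\rho\bigr)$. With
$V=V[\sigma+\rho_0,\sigma+\rho_1]$, we have
\[
  S(\rho_1)-S(\rho_0)=\cL^{-1}\bigl[(V-g'(\sigma))(\rho_1-\rho_0)\bigr].
\]
So $S$ is $\frac12$-Lipschitz, by \eqref{eq:half}. Also
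$\|S(0)\|_{H^s}=\|\cL^{-1}f\|_{H^s}\lesssim A(R)\to0$. Hence $S$ maps the
ball into itself and has a fixed point $\rho$, with
$\|\rho\|_{H^s}\lesssim A(R)$.

The function $U:=\sigma+\rho$ satisfies $\E(U)=-\Pi\rho$. Thus
$\gamma=0$, and $L^{-1}\E(U)$ is a linear combination of the
$\partial_kQ_i$. The Gram matrix of these functions in $H^s$ tends to a
positive multiple of the identity as $R\to\infty$. By
Proposition~\ref{prop:force},
\[
  \Gamma(U)\lesssim\max_i|\langle\E(U),\nabla Q_i\rangle|
  \lesssim R^{-N-1}.
\]

Now put $u:=L^{-1}g(U^+)$, which is nonnegative by (F3). Then
$L(u-U)=g(U^-)-\E(U)$. Since $u$ and $\sigma$ are nonnegative,
$U^-\le\min\{|u-U|,|\rho|\}$. Consequently,
\[
  \|u-U\|_{H^s}\lesssim\|U^-\|_{L^q}^{1+\alpha}+\Gamma(U)
  \lesssim\|\rho\|_{H^s}^\alpha\|u-U\|_{H^s}+\Gamma(U).
\]
For $R$ large, this gives $\|u-U\|_{H^s}\lesssim R^{-N-1}$. Both
assertions follow, because $\E$ is Lipschitz on bounded sets.
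\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $u$ from Proposition~\ref{prop:example}. In view of \eqref{eq:A},
it remains to prove that $d_m(u)\gtrsim A(R)$. Let $\sigma'$ be a sum of
$m$ translates of $Q$, with separation $R'$. We may assume that
$\|u-\sigma'\|_{H^s}\le\|u-\sigma\|_{H^s}$, so that
$\|\sigma-\sigma'\|_{L^2}\lesssim A(R)\to0$.

Let $b:=\inf_{B_1}Q$, and fix $M>1$ with $mQ(x)\le b/2$ for
$|x|\ge M-1$. If $B_M(z_i)$ contained no center of $\sigma'$, then
$\sigma-\sigma'\ge b/2$ on $B_1(z_i)$, which is false for $R$ large. So
each of the $m$ disjoint balls $B_M(z_i)$ contains exactly one center of
$\sigma'$, and $|R'-R|\le2M$. Lemma~\ref{lem:f}, applied to $\sigma'$,
and the Lipschitz bound for $\E$ give
\[
  A(R)\simeq A(R')\lesssim\Gamma(\sigma')
  \lesssim\Gamma(u)+\|u-\sigma'\|_{H^s}.
\]
Since $\Gamma(u)\lesssim R^{-N-1}=o(A(R))$, we obtain
$\|u-\sigma'\|_{H^s}\gtrsim A(R)$, as required.
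\end{proof}

\end{document}
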